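\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Def}[Th]{Definition}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\HH{\mathbb{H}}
\def\Hb{\overline{\mathbb{H}}} \def\M{\mathcal{M}} \def\E{\mathcal{E}}
\def\sL{\mathsf{L}} \def\sR{\mathsf{R}} \def\sS{\mathsf{S}}
\def\le{\leqslant} \def\ge{\geqslant} \def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im} \DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Computability of the Maskit and Bers slices.\\ Parameter planes and limit sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Maskit slice and every Bers slice of the once-punctured torus are computable in polynomial time. Limit sets behave in the opposite way: for almost every parameter on the boundary of the Maskit slice, computing the limit set requires exponential time.
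\end{abstract}

\section{Introduction.}

Deciding whether two M\"obius transformations generate a discrete group is an old problem, and much of its structure was first seen in computer pictures. The basic test case is the family
$$G_\mu=\langle\, \zeta\mapsto\zeta+2,\ \ \zeta\mapsto\mu+1/\zeta\,\rangle,\qquad \im\mu>0.$$
The parameters for which $G_\mu$ is discrete and free on these generators fill the closure of a domain $\M$, the Maskit slice. It is the standard counterpart of the Mandelbrot set for Kleinian groups. Pictures of $\M$ go back to Wright (see \cite{MSW}), and the related Bers slices were drawn in \cite{KSWY}.

Kapovich \cite{Ka} used $\M$ to show that discreteness is undecidable in the Blum--Shub--Smale model. For pictures the appropriate model is the bit model. There one has tests which certify discreteness or its failure when they stop; see \cite{Bo,ASWY,EMS}, and \cite{Gi,El} for the state of the problem. Together with Minsky's theorem \cite{Mi}, such tests compute $\M$ in principle, but to our knowledge no bound on the running time was known. For the Mandelbrot set even computability is known only conditionally \cite{He}.

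\medskip\noindent{\bf Question.} {\it Can the discreteness locus of such a family of Kleinian groups be computed in polynomial time?}

\medskip\noindent{\bf Main Theorem.} {\it The closure and the boundary of the Maskit slice are computable in polynomial time. The same holds for every Bers slice of the once-punctured torus.}

\medskip\noindent In particular, for $\mu$ in a bounded region at distance at least $2^{-n}$ from $\partial\M$, one can decide in time polynomial in $n$ whether $G_\mu$ is discrete and free.

The method comes from Dudko's work \cite{Du} on Julia sets with nonrecurrent critical orbits. There the distance to the Julia set is estimated, through Koebe's theorem, by the inverse of the derivative at the moment of escape. Expansion bounds the escape time, and long passages near parabolic points are made in one step, as in \cite{Br}. We apply this scheme in the parameter plane, with the action of the modular group on traces as the dynamics.

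Section 1 contains the background and the precise statements. Section 2 proves the expansion estimate that replaces Ma\~n\'e's theorem in \cite{Du}. Section 3 treats the Maskit slice, and Section 4 the Bers slices. In Section 5 the same estimates show that typical limit sets on $\partial\M$ are hard to compute.

\subsection{Preliminaries on computability}

We follow the conventions of \cite{BY,Du}.

\begin{Def}\label{picture}
Let $S\subset\R^k$ be closed, and fix a bounded window. A picture of $S$ of level $n$ assigns $0$ or $1$ to each point $w\in 2^{-n-2}\Z^k$ in the window, with value $1$ if $\dist(w,S)\le 2^{-n-2}$ and value $0$ if $\dist(w,S)\ge 2^{-n-1}$. The set $S$ is computable in time $t(n)$ if some Turing machine evaluates such a picture at any given point in at most $t(n)$ steps. It is poly-time computable if $t$ can be taken to be a polynomial.
\end{Def}

For a bounded set the window contains the set. For the Maskit slice, which is periodic and contains a half-plane, we allow any bounded window. The Riemann sphere is identified with the unit sphere in $\R^3$. If $S$ depends on a parameter, the machine may query an oracle for it, at a cost of $m$ steps for $m$ digits. A machine may also contain finite \emph{non-uniform information}, which depends on $S$ but not on $n$.

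It is enough to have a test which answers $1$ if $\dist(w,S)\le r$ and $0$ if $\dist(w,S)\ge Cr$, for a fixed $C$. Running it at a bounded number of points of a finer grid produces a picture.

We write $U_r(w)$ for the open disk of radius $r$ about $w$. The letters $C,c$ denote positive constants, and $\asymp$ means equality up to a bounded factor. Koebe's theorems (see \cite{Po}) are used throughout. In particular, if $\Phi$ maps the upper half-plane $\HH$ conformally onto $\Omega$ and $d(\mu)=\dist(\mu,\partial\Omega)$, then
\begin{equation}\label{koebe}
d(\Phi(b))\asymp \im b\,|\Phi'(b)|,
\end{equation}
and both sides change by a bounded factor over a bounded hyperbolic distance.

\subsection{Punctured torus groups}

A punctured torus group is a discrete faithful representation of the free group of rank two in $PSL_2(\C)$ with parabolic commutator, taken up to conjugacy. It has two end invariants $a,b\in\Hb=\HH\cup\hat\R$. A point of $\HH$ is a conformal structure at infinity, a rational point is a simple curve which has become parabolic, and an irrational point is an ending lamination. Let $\E$ be $\Hb\times\Hb$ with the pairs $(\xi,\xi)$, $\xi\in\hat\R$, removed.

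\begin{Th}[{\cite[Theorems A and B]{Mi}}]\label{minsky}
Every $(a,b)\in\E$ is the pair of end invariants of exactly one punctured torus group, and this group depends continuously on $(a,b)$.
\end{Th}

Simple closed curves are labelled by slopes $\gamma\in\mathbb{Q}\cup\{\infty\}$. Their traces lift to continuous functions $T_\gamma:\E\to\C\setminus\{0\}$, which we take positive on the Fuchsian locus $a=b$. Put $P=(T_\infty,T_0,T_{-1})$. The following facts are standard; see \cite{Mi,Bo,ASWY}, and \cite{Be,Kr} for (T3).

\begin{itemize}
\item[(T1)] $P=(x,y,z)$ lies on the surface $X=\{x^2+y^2+z^2=xyz\}$, and $T_1=xy-z$. The triple $(x^2,y^2,z^2)$ determines the group, and hence $(a,b)$.
\item[(T2)] $T_{g\gamma}(ga,gb)=T_\gamma(a,b)$ for $g\in PSL_2(\Z)$, and
$$T_\gamma(b,a)=\overline{T_\gamma(a,b)}=T_{1/\gamma}(1/\bar a,1/\bar b).$$
\item[(T3)] For each $a\in\Hb$ the map $b\mapsto P(a,b)$ is a holomorphic immersion of $\HH$.
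\item[(T4)] $T_\infty(a,b)=2$ if $a=\infty$ or $b=\infty$.
\end{itemize}

Thus $PSL_2(\Z)$ acts on $X$ by polynomial automorphisms, with $gP(a,b)=P(ga,gb)$. We use three elements:
$$\begin{array}{ll}
\sL b=b-1, & \sL(x,y,z)=(x,\,xy-z,\,y),\\
\sR b=b/(1-b),\qquad & \sR(x,y,z)=(xy-z,\,y,\,x),\\
\sS b=-1/b, & \sS(x,y,z)=(y,\,x,\,xy-z).
\end{array}$$

We also need the following case of Minsky's Pivot Theorem. It applies because the curve $\infty$ is short when $a$ is bounded and $b$ is large.

\begin{Th}[{\cite[Theorem 4.1]{Mi}}]\label{pivot}
For every $M$ there is $R$ such that for $|a|\le M$ and $R\le|b|<\infty$ one has
$$T_\infty(a,b)=2\cos(\pi/\omega),$$
where $\omega=\omega(a,b)\in\HH$ lies within a universally bounded hyperbolic distance of $b-\bar a+i$.
\end{Th}

In particular, with constants depending on $M$,
\begin{equation}\label{omega}
|\omega|\asymp|b|,\qquad \im\omega\asymp 1+\im b,\qquad |\omega-b|\le C(1+\im b).
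\end{equation}

\subsection{The Maskit and Bers slices}

The group with end invariants $(\infty,b)$ is $G_\mu$ for a parameter $\mu=\Phi(b)$, and
\begin{equation}\label{maskit}
P(\infty,b)=(2,\,-i\mu,\,-i\mu-2i).
\end{equation}
The map $\Phi$ is continuous on $\Hb\setminus\{\infty\}$ and maps $\HH$ conformally onto $\M$. It satisfies $\Phi(0)=2i$ and $\Phi(b+1)=\Phi(b)+2$, and $\Phi(b)-2b$ is bounded. On $\overline\M$ one has $\im\mu\ge1$, and the lower half-plane is a component of the domain of discontinuity of $G_\mu$. See \cite{KS,Mi}.

Now fix $a\in\HH$. After a change of marking, $|a|\ge1$ and $|\re a|\le 1/2$. The conformal boundary of the first end is the torus $\C/(\Z+\bar a\Z)$ punctured at $0$. The projective structure which it inherits from the group with invariants $(a,b)$ is given by the Lam\'e equation
\begin{equation}\label{lame}
u''+\left(\tfrac14\wp+\mu\right)u=0
\end{equation}
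for exactly one value $\mu=\beta(b)$. Up to an affine change of coordinate, $\beta$ is the Bers embedding. It is conformal and bounded on $\HH$, and its image $\mathcal B_a$ is the Bers slice.

\subsection{The main results}

\begin{Th}\label{ThMaskit}
The sets $\overline\M$ and $\partial\M$ are poly-time computable.
\end{Th}

\begin{Th}\label{ThBers}
For every $a$ the sets $\overline{\mathcal B_a}$ and $\partial\mathcal B_a$ are poly-time computable by a machine with an oracle for $a$.
\end{Th}

For irrational $\xi$ the limit set of $G_{\Phi(\xi)}$ is computable. Its complement is the union of the images of the lower half-plane, and the boundary circles of these disks are dense in it. Efficient computation, however, is almost never possible.

\begin{Th}\label{ThLimit}
There is $c>0$ such that the following holds for Lebesgue almost every $\xi\in\R$. Every machine with an oracle for $\Phi(\xi)$ which computes the limit set of $G_{\Phi(\xi)}$ needs time at least $2^{cn}$ for all large $n$. Moreover, for all large $n$, every Boolean circuit which evaluates a picture of level $n$ has size at least $2^{cn}$.
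\end{Th}

The Julia sets of high complexity in \cite{BBY,RY,DY2} are obtained by diagonalizing against machines, while almost every real quadratic Julia set is poly-time computable \cite{DY1}. The bound of Theorem \ref{ThLimit} holds almost everywhere with respect to harmonic measure on $\partial\M$, and it holds for circuits.

\subsection{Possible generalizations}

Our constants come from compactness arguments, and we do not estimate them. We also do not treat the full two-dimensional space of punctured torus groups. It is not locally connected \cite{Bro}, and our algorithm relies on good access to boundary points. We expect the method to extend to groups generated by two parabolics (see \cite{EMS}).

\begin{Conj}
The closure and the boundary of the Riley slice are poly-time computable.
\end{Conj}

\section{Expansion along continued fractions.}

For periodic continued fractions, expansion amounts to the known hyperbolicity of pseudo-Anosov fixed points (see \cite{Mc,Ca}). We need an estimate which is uniform over all continued fractions. It comes from a Hermitian form which increases along positively oriented ideal tetrahedra, in the spirit of Neumann and Zagier \cite{NZ}.

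\subsection{A monotone Hermitian form.}

\begin{Prop}\label{positive}
Let $a\in[-\infty,0]$ and $b\in[0,\infty]$ be distinct points of $\hat\R$, and let $(x,y,z)=P(a,b)$. Then $\im(x^2/y^2)\ge0$.
\end{Prop}

\begin{proof}
Suppose first that $a<0<b$ are the fixed points of a hyperbolic element of $SL_2(\Z)$. The group is then the fiber group of a punctured torus bundle. The monodromy triangulation of the bundle has one ideal tetrahedron for each Farey edge crossed by the axis. Every one of them is realized as a positively oriented hyperbolic tetrahedron; this theorem of J{\o}rgensen, Akiyoshi and Lackenby is proved in \cite{Gu}. The tetrahedron of the edge $(\infty,0)$ has cross-ratio $-x^2/y^2$ (see \cite{ASWY}).

Hence $\im(x^2/y^2)$ has the same sign for all such pairs. These pairs are dense, so by Theorem \ref{minsky} the weak inequality holds everywhere. The sign is read off from $P(\infty,1)=(2,2-2i,2-4i)$, where $x^2/y^2=i/2$.
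\end{proof}

For a tangent vector $v$ to $X$ at a point with $xyz\ne0$, write $\dot x=dx(v)/x$, and similarly for the other coordinates. Put
$$p=\dot x-\dot y,\qquad q=\dot z-\dot y,\qquad H(v)=\im(p\bar q).$$
The forms $p,q$ are independent. Indeed, if $\dot x=\dot y=\dot z=t$, then the equation of $X$ gives $2t=3t$. Note that $H$ changes sign when two of $\dot x,\dot y,\dot z$ are exchanged.

Let $w=xy-z\neq 0$ and $s=x^2/(x^2+y^2)$. From $wz=x^2+y^2$ we get $\dot w-\dot y=2sp-q$. Therefore
\begin{equation}\label{increment}
H(\sL_*v)=H(\sR_*v)=-\im\big(p\,\overline{(2sp-q)}\big)=H(v)+2\im s\,|p|^2 .
\end{equation}
The number $\im s$ has the sign of $\im(x^2/y^2)$. So $H$ does not decrease at the points described in Proposition \ref{positive}.

\begin{Lm}\label{six}
Let $(a_j,b_j)$, $1\le j\le6$, satisfy the hypothesis of Proposition \ref{positive}, and let each pair be the image of the preceding one under $\sL$ or $\sR$. Then the sum of the six increments (\ref{increment}) is a positive definite form on the tangent plane at $P(a_1,b_1)$.
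\end{Lm}

\begin{proof}
Let $s_j,p_j$ be the quantities at the $j$-th point, and suppose that the sum vanishes on $v\ne0$. Then for each $j$ either $s_j$ is real or $p_j(v)=0$.

Two consecutive $s_j$ cannot both be real. Otherwise all ratios of $x^2,y^2,w^2$ are real, and since $x^2y^2w^2=(x^2+y^2+w^2)^2$, so are the squares themselves. By (T1) and (T2) this gives $(a_{j+1},b_{j+1})=(b_{j+1},a_{j+1})$, which is false.

In terms of $p=p_j$, $q$ and $s=s_j$, the form $p_{j-1}$ is $q$ or $p-q$. The form $p_{j+1}$ is $2sp-q$ or $(1-2s)p+q$. So consecutive forms are independent. Since $s\ne0,1$, the forms $p_{j-1}$ and $p_{j+1}$ are also independent unless $s_j=1/2$.

The two possibilities must therefore alternate, and for $j=2$ or $j=3$ we have $p_{j-1}(v)=p_{j+1}(v)=p_{j+3}(v)=0$. Hence $s_j=s_{j+2}=1/2$.

Now $s=1/2$ means $x^2=y^2$. By (T2) we have $(y,x,z)=P(1/b,1/a)$, so (T1) gives $a=1/b$, that is, $\{a,b\}=\{0,\infty\}$. This cannot happen at both $j$ and $j+2$, because a product of two of the maps $\sL,\sR$ does not preserve $\{0,\infty\}$.
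\end{proof}

\subsection{Long iterations.}

A high power of $\sL$ is the analogue of a long passage near a parabolic point. We have $\sL^n(x,y,z)=(x,y_n,y_{n-1})$, where $y_{-1}=z$, $y_0=y$ and $y_{j+1}=xy_j-y_{j-1}$. With $x=2\cosh\ell$ and $u=xy/2-z$,
\begin{equation}\label{fan}
y_j=y\cosh j\ell+u\,\frac{\sinh j\ell}{\sinh\ell},\qquad u^2=y^2\sinh^2\ell-x^2 .
\end{equation}
If $x$ is close to $2$ and $y$ is bounded, then $|u|$ is close to $2$, so $(x,y)$ are local coordinates on $X$.

\begin{Lm}\label{long}
For every $M$ the following holds when $n$ is large and $|x-2|$ is small. If $|y|\le M$ and $|y_n|\le M$, then $x\ne2$ and
$$dy_n=\lambda\,dx+\lambda'\,dy,\qquad |\lambda|\asymp\frac{n}{|x-2|},\qquad |\lambda'|\le2 .$$
\end{Lm}

\begin{proof}
If $x=2$, then $y_n=y+nu$ is large. So $x\ne2$, and we choose $\ell\neq0$ small. Put $\sigma=\sinh n\ell$. By (\ref{fan}), $|u\sigma/\sinh\ell|\le M(2+|\sigma|)$. Hence $\sigma=O(\ell)$ and $\cosh n\ell=\pm1+O(\ell^2)$. Also $\partial u/\partial y=O(\ell^2)$ and $\partial u/\partial\ell=O(\ell)$. Differentiating (\ref{fan}) gives
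$$\frac{\partial y_n}{\partial y}=\pm1+O(\ell^2),\qquad
\frac{\partial y_n}{\partial\ell}=\pm\frac{nu}{\ell}\big(1+O(\ell^2)+O(1/n)\big).$$
It remains to use $dx=2\sinh\ell\,d\ell$ and $|x-2|\asymp|\ell|^2$.
\end{proof}

Long iterations will start near $K^-$ and end near $K^+$, where
$$K^-=P([-1,0]\times\{\infty\}),\qquad K^+=P(\{\infty\}\times[0,1]).$$
On both sets $x=2$ and $\partial_y=(0,1,1)$. On $K^+$, formula (\ref{maskit}) gives $H(\partial_y)=2\im\mu/|yz|^2>0$. The points of $K^-$ are complex conjugates of points (\ref{maskit}), so there $H(\partial_y)<0$. Consequently
\begin{equation}\label{cones}
\pm H(v)\ge c\,|dy(v)|^2-C\,|dx(v)|^2\qquad\text{near }K^\pm .
\end{equation}
Let $\|\cdot\|$ be the norm of $\C^3$. Fix $\kappa>0$ with $H(\partial_y)>2\kappa\|\partial_y\|^2$ on $K^+$.

\begin{Lm}\label{cusp}
For every $M$ there is $h$ such that $1/2\le|\partial_b\omega(a,b)|\le2$ whenever $|a|\le M$ and $\im b\ge h$.
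\end{Lm}

\begin{proof}
Let $|a_j|\le M$ and $\im b_j\to\infty$. Conjugate $\omega(a_j,\cdot)$ by the real affine map taking $i$ to $b_j$. By Theorem \ref{pivot} these maps form a normal family, and every limit is a holomorphic self-map of $\HH$ which moves points a bounded hyperbolic distance. In the disk model such a map differs from the identity by a function tending to $0$ at the circle, so it is the identity. Thus $\partial_b\omega(a_j,b_j)\to1$.
\end{proof}

\subsection{The expansion estimate.}

Let $\xi=1/(n_0+1/(n_1+\cdots))\in(0,1)$ be irrational. Put $F_k=\sR^{n_k}$ for even $k$ and $F_k=\sL^{n_k}$ for odd $k$. Set $g_0=\mathrm{id}$ and
$$g_{k+1}=F_kg_k,\qquad \alpha_k=g_k\infty,\qquad \xi_k=g_k\xi,\qquad P_k=P(\alpha_k,\xi_k).$$
The pair $(\alpha_k,\xi_k)$ lies in $[-\infty,-1]\times[0,1]$ for even $k$, and in $[-1,0]\times[n_k,n_k+1]$ for odd $k$. So all these pairs lie in one compact subset of $\E$. The pairs obtained by applying only some of the factors of $F_k$ satisfy the hypothesis of Proposition \ref{positive}.

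The reflection $b\mapsto1/\bar b$, $(x,y,z)\mapsto(\bar y,\bar x,\bar z)$ preserves $H$ and exchanges $\sL$ with $\sR$. For this reason we write out only the case of odd $k$.

\begin{Prop}\label{expansion}
There are $\eta,c>0$, independent of $\xi$ and $m$, with the following property. Let $Q_{j+1}=F_jQ_j$ be points of $X$ with $\|Q_j-P_j\|\le\eta$ for $0\le j\le m$. Let $v_0$ be tangent to $X$ at $Q_0$, with $H(v_0)\ge\kappa\|v_0\|^2$, and put $v_{j+1}=(F_j)_*v_j$. Then
$$H(v_m)\ge c\sum_{j=0}^m\|v_j\|^2 .$$
\end{Prop}

\begin{proof}
Put $\Gamma_j=H(v_{j+1})-H(v_j)$. Call step $j$ \emph{long} if $n_j\ge N$, and \emph{short} otherwise. Take $N$ large and $\eta$ small. In a long step with $j$ odd, $Q_j$ is near $K^-$ and $Q_{j+1}$ is near $K^+$. By (\ref{cones}),
$$\Gamma_j\ge c\big(|dy(v_j)|^2+|dy(v_{j+1})|^2\big)-2C|dx(v_j)|^2 .$$
By Lemma \ref{long}, $|dx(v_j)|\le(|dy(v_{j+1})|+2|dy(v_j)|)/|\lambda|$, where $|\lambda|$ is large. Hence
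\begin{equation}\label{longgain}
\Gamma_j\ge c_1\big(\|v_j\|^2+\|v_{j+1}\|^2\big)\qquad\text{in every long step.}
\end{equation}

Now fix $N$. Short steps involve finitely many automorphisms on compact sets, so in these steps $\|v_{j+1}\|\asymp\|v_j\|$. By Lemma \ref{six} and compactness, six consecutive short steps starting at $j$ increase $H$ by at least $c_2\|v_j\|^2$, provided $\eta$ is small. Given $\eps>0$, formula (\ref{increment}) and continuity allow us to decrease $\eta$ so that
$$\Gamma_j'=\Gamma_j+\eps\|v_j\|^2\ge0\qquad\text{for all }j.$$

Consider six consecutive steps. If one of them is long, then each of the seven vectors is joined by short steps to a vector controlled by (\ref{longgain}). If none is long, we use the bound with $c_2$. In both cases the sum of the six numbers $\Gamma'_j$ is at least $c_3$ times the sum of the seven squared norms. Summing over all such blocks gives
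$$H(v_0)+\sum_{j<m}\Gamma_j'\ge c_4\sum_{j\le m}\|v_j\|^2 .$$
For $m<6$ this inequality follows in the same way from (\ref{longgain}) and $H(v_0)\ge\kappa\|v_0\|^2$. The constant $c_4$ does not depend on $\eps$, so we may take $\eps=c_4/2$.
\end{proof}

\section{Poly-time computability of the Maskit slice.}

\subsection{Preparatory steps.}

We state the geometric estimates in a form which also covers Bers slices. The maps $\sL,\sR$ send the closed left half-plane into itself and do not increase spherical distances there. So we can fix a small $\delta_0>0$ such that
\begin{equation}\label{base}
\|P(g_ka,\xi_k)-P_k\|\le\eta/2\qquad\text{for all }\xi\text{ and }k
\end{equation}
whenever $a\in\Hb$ lies in that half-plane within spherical distance $\delta_0$ of $\infty$. For odd $k$ we then have $|g_ka|\le2$.

\begin{Def}
An admissible family consists of such a point $a$, a holomorphic map $f:\C\to X$, and a continuous map $\Phi:\Hb\setminus\{\infty\}\to\C$ which is conformal on $\HH$, such that $f\circ\Phi=P(a,\cdot)$ and $H(f')>\kappa\|f'\|^2$ on $\Phi([0,1])$.
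\end{Def}

The Maskit family (\ref{maskit}) is admissible, with $a=\infty$, by the choice of $\kappa$. For an admissible family and an irrational $\xi\in(0,1)$ put
$$\mu_0=\Phi(\xi),\qquad f_k=g_k\circ f,\qquad v_k=f_k'(\mu_0),\qquad r_k=1/\|v_k\| .$$
The next lemma is the counterpart of pulling back a disk of definite size along an orbit in \cite{Du}.

\begin{Lm}\label{pullback}
For every $\eps\in(0,1/2]$ there are $c_\eps,\delta>0$, independent of $\xi$ and $k$, such that the disk $D_k=U_{c_\eps r_k}(\mu_0)$ has the following properties:
\begin{itemize}
\item[(1)] $\|f_k'-v_k\|\le\eps\|v_k\|$ on $D_k$;
\item[(2)] $\Phi(b)\in D_k$ whenever $g_kb\in\Hb$ is within spherical distance $\delta$ of $\xi_k$.
\end{itemize}
\end{Lm}

\begin{proof}
Choose $r>0$ so that $H(f')>\kappa\|f'\|^2$ on the closed $r$-neighborhood of $\Phi([0,1])$. There $\|f'\|\ge c$. Let
$$W=\{\mu\in U_r(\mu_0):\ \|f_j(\mu)-f_j(\mu_0)\|<\eta/2\text{ for all }j\le k\},$$
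and let $\phi$ be the ratio of the first two coordinates of $f_k$. By (\ref{base}), Proposition \ref{expansion} applies at every point of $W$. It gives
$$c\sum_{j\le k}\|f_j'\|^2\le H(f_k')\le C|\phi'|\,\|f_k'\| .$$
Hence on $W$ we have $\|f_j'\|\le C|\phi'|$ for all $j\le k$, and also $1\le C|\phi'|$.

Continue the branch of $\phi^{-1}$ taking $\phi(\mu_0)$ to $\mu_0$ along a ray. Over a length $t$, the point $\mu$ and all the points $f_j(\mu)$ move by at most $Ct$. So for a fixed small $\eta'$ the continuation stays in a compact part of $W$ up to length $\eta'$. The branch is therefore defined and univalent on $U_{\eta'}(\phi(\mu_0))$. Since $|\phi'(\mu_0)|\le C\|v_k\|$, the one-quarter theorem shows that $W$ contains a disk $U_{cr_k}(\mu_0)$. On this disk $\|f_k-f_k(\mu_0)\|<\eta/2$, and Cauchy's estimate gives (1).

By (1), $\|f_k-f_k(\mu_0)\|\ge c_\eps/2$ on $\partial D_k$. On the other hand $f_k(\Phi(b))=P(g_ka,g_kb)$. By uniform continuity of $P$, for small $\delta$ this point is at distance less than $c_\eps/2$ from $f_k(\mu_0)$ for all $b$ in (2). These $b$ form a connected set containing $\xi$, so its image cannot leave $D_k$.
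\end{proof}

Put $\Delta(\xi,t)=\{b\in\Hb:|b-\xi|\le t\}$. The following inequality is Pommerenke's form of the John condition \cite[Section 5.2]{Po}.

\begin{Prop}\label{john}
For an admissible family there are $C,t_*>0$ such that for $\xi\in[0,1]$ and $0<t\le t_*$
\begin{equation}\label{J}
\diam\Phi(\Delta(\xi,t))\le C\,t\,|\Phi'(\xi+it)| .
\end{equation}
\end{Prop}

\begin{proof}
By continuity we may assume that $\xi$ is irrational. By (\ref{cones}) there is $c_0\in(0,1)$ such that near $K^-$ the inequality $H(v)\ge0$ implies $|dx(v)|\ge c_0\|v\|$. Apply Lemma \ref{pullback} with $\eps=c_0/2$.

The point $\tau_k(t)=g_k(\xi+it)$ runs along the geodesic from $\xi_k$ to $\alpha_k$. The set $g_k\Delta(\xi,t)$ is the hyperbolic half-plane on the side of $\xi_k$ cut off by the perpendicular at $\tau_k(t)$. Let $t_k$ be the largest $t$ for which this set lies within spherical distance $\delta$ of $\xi_k$. The pairs $(\alpha_k,\xi_k)$ lie in a compact set of pairs of distinct points. Hence all points $\tau_k(t_k)$ lie in one compact set $E\subset\HH$. Also $t_k\to0$, and $t_0$ is bounded below by some $t_*>0$.

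\smallskip\noindent{\bf Case 1: $t=t_k$.} By Lemma \ref{pullback}, the left side of (\ref{J}) is at most $2c_\eps r_k$. Differentiating $f_k(\Phi(b))=P(g_ka,g_kb)$ at $b=\xi+it$ gives
$$t\,|\Phi'(b)|\,\|f_k'(\Phi(b))\|=\im\tau\,\|\partial_\tau P(g_ka,\tau)\|,\qquad\tau=\tau_k(t).$$
By (T3) and compactness of $\Hb\times E$, the right side is bounded below. So $t|\Phi'(b)|\ge cr_k$, and (\ref{J}) holds.

\smallskip\noindent{\bf Case 2: $k$ is odd, $t\le t_k$, and $\tau=\tau_k(t)$ has $\im\tau\ge h_0$.} Here $h_0$ is a large constant, greater than the heights of all points of $E$. The geodesic has Euclidean radius at least $h_0$, so $n_k\ge2h_0-2$ and $f_k(\mu_0)$ is near $K^-$. By Proposition \ref{expansion}, $|dx(v_k)|\ge c_0\|v_k\|$. By Lemma \ref{pullback}, the first coordinate of $f_k$ multiplies all distances in $D_k$ by a factor $\asymp1/r_k$. It therefore suffices to prove, for $x(\zeta)=T_\infty(g_ka,\zeta)$, that
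\begin{equation}\label{Jx}
\diam x(g_k\Delta(\xi,t))\le C\im\tau\,|x'(\tau)| .
\end{equation}

Use the coordinate $u=-1/(\zeta-\alpha_k)$. In it $g_k\Delta(\xi,t)$ becomes a half-disk $|u-u_0|\le\sigma$ with $u_0$ real, and $\tau$ becomes $u_1=u_0+i\sigma$. Since $\im\tau=\sigma/|u_1|^2\ge h_0$, we have $|u_1|^2\le\sigma/h_0$ and $|u_1|\le1/h_0$. On the half-disk $|u|\le2|u_1|$, so Theorem \ref{pivot} applies there. By (\ref{omega}),
$$|1/\omega|\le C|u_1|,\qquad |1/\omega+u|\le C(|u|^2+\im u)\le C\sigma .$$
As $x=2\cos(\pi/\omega)$, the left side of (\ref{Jx}) is at most $C\sigma|u_1|$. By Lemma \ref{cusp}, $|x'(\tau)|\asymp|\omega|^{-3}\asymp|u_1|^3$. So $\im\tau\,|x'(\tau)|\asymp\sigma|u_1|$, which proves (\ref{Jx}).

\smallskip\noindent{\bf General case.} Given $t\le t_0$, choose $k$ with $t_{k+1}<t\le t_k$, say $k$ odd. Then $\tau_k(t)$ lies on a geodesic segment from $E$ to $E+n_k$, along which the height is bounded below. If $\im\tau_k(t)<h_0$, increase $t$ until either the height reaches $h_0$ or $t$ reaches $t_k$. A geodesic segment whose height stays between two positive constants has bounded length. So we arrive at some $t'$ with $t\le t'\le Ct$ which falls under Case 1 or Case 2. By Koebe's theorem, (\ref{J}) for $t'$ implies (\ref{J}) for $t$.
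\end{proof}

For the rest of the section $\Phi$ is the Maskit map and $d(\mu)=\dist(\mu,\partial\M)$. By periodicity, (\ref{J}) holds for all real $\xi$.

\begin{Co}\label{access}
Fix a bounded region of the plane.
\begin{itemize}
\item[(1)] If $\mu=\Phi(b)$ lies in the region and $d(\mu)\ge2^{-n}$, then $\im b\ge2^{-O(n)}$ and $|b|\le2^{O(n)}$.
\item[(2)] There are a constant $J$ and a compact set $\Omega_0\subset\M$ such that every $\mu_1\in\overline\M$ in the region is joined to $\Omega_0$ by a curve in $\overline\M$ on which $|\mu-\mu_1|\le J\,d(\mu)$.
\end{itemize}
\end{Co}

\begin{proof}
The points $b$ in question are bounded. Let $\mathcal A(t)$ be the area of $\Phi(\Delta(\xi,t)\cap\HH)$. By (\ref{J}) and Koebe's theorem,
$$\mathcal A(t)\le Ct^2|\Phi'(\xi+it)|^2\le C'\big(\mathcal A(t)-\mathcal A(t/2)\big).$$
So $\mathcal A(t)$ is bounded by a constant times a positive power of $t$, and by (\ref{koebe}) so is $d(\Phi(\xi+it))$. This gives (1).

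For (2), let $\mu_1=\Phi(\xi+is)$. If $s<t_*$, take the curve $\Phi(\xi+it)$, $s\le t\le t_*$, and apply (\ref{J}) and (\ref{koebe}). The endpoints of these curves, together with the points $\mu_1$ for which $s\ge t_*$, lie in a compact subset of $\M$.
\end{proof}

\subsection{The distance estimator and non-uniform information.}

\begin{Prop}\label{estimator}
Fix a bounded region. There are $c>0$ and an algorithm with the following property. Given a dyadic point $\mu\in\M$ in the region, with $O(n)$ digits and $d(\mu)\ge2^{-n}$, it returns in time polynomial in $n$ a number $e(\mu)$ such that
$$c\,d(\mu)\le e(\mu)\le d(\mu)/2 .$$
\end{Prop}

\begin{proof}
Write $\mu=\Phi(b)$ and $a=\infty$. The algorithm does not know $b$. It keeps an element $g\in PSL_2(\Z)$ and computes
$$(g\circ f)(\mu)=P(a',\tau),\qquad (a',\tau)=(ga,gb),$$
together with the derivative of $g\circ f$ at $\mu$.

On a compact subset of $\E$ the map $P$ is a homeomorphism onto its image. So a finite table recovers $\tau$, to any prescribed spherical accuracy, from a fixed number of digits of $P(a',\tau)$. The non-uniform information consists of two such tables and finitely many constants.

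At the start of every round, $(a',\tau)$ will lie in the compact set $\mathcal K_0$ formed by the possible initial pairs and by the pairs with $|a'|\le1$, $|\tau|\ge7/4$. There is $M$ such that $|a'|\le M$ on $\mathcal K_0$ whenever $|\tau|$ is large. Using (\ref{omega}), choose $h_1$ so that $\im\omega\ge h_1-1$ implies $\im\tau\ge h$, with $h$ as in Lemma \ref{cusp}. Then choose $C_1$ so that $\im\omega\le h_1+1$ implies $|\omega-\tau|\le C_1$. Finally take $R$ much larger than $C_1$ and $M$, and large enough for Theorem \ref{pivot}.

\medskip\noindent
$g:=\mathrm{id}$\\
{\bf repeat}
\begin{itemize}
\item[(1)] From the table for $\mathcal K_0$, certify either $|\tau|\le2R$ or $|\tau|\ge R$. In the first case put $m_0=0$. In the second case compute $\omega$ approximately from $x=2\cos(\pi/\omega)$. If the computed value has $\im\omega\ge h_1$, output $\im\omega/|d\omega/d\mu|$ and exit. Otherwise let $m_0$ be an integer with $|m_0-\omega|\le h_1+2$.
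\item[(2)] Put $g:=\sL^{m_0}g$. From the second table read $\tau$ with error at most $1/100$. If the value read has imaginary part at least $1/10$, output $1/\|(g\circ f)'(\mu)\|$ and exit.
\item[(3)] Let $m$ be the integer nearest to the value read, and put $g:=\sS\sL^mg$.
\end{itemize}
{\bf end}

\medskip
The second table exists. Indeed, after the shift in step (2), either $(a',\tau)\in\mathcal K_0$ and $|\tau|\le2R$, or $|\tau|\le C_1+h_1+2$ and $|a'|\ge R/2$. If $R$ is large, these pairs form a compact subset of $\E$ on which $\tau$ is bounded.

In step (3) we have $|\tau-m|<0.53$. So the new $\tau$ satisfies $|\tau|\ge7/4$, and its imaginary part is at least three times the old one. The new $a'$ satisfies $|a'|\le1$. In the first round this holds because $a$ is at distance at least $1$ from $\Z$. In later rounds it holds because $|m_0+m|\ge7/4-0.53$, so that $|m_0+m|\ge2$. Thus the next round starts in $\mathcal K_0$.

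By (\ref{koebe}), $d(\mu)\asymp\im\tau\,|d\mu/d\tau|$ for every $g$. At an exit in step (1) the output is comparable to this quantity, by (\ref{omega}) and Lemma \ref{cusp}. At an exit in step (2) the same follows from (T3), since $\tau$ then lies in a fixed compact subset of $\HH$. Multiplying the output by a small constant gives $e(\mu)$.

It remains to bound the running time. The algorithm exits once $\im\tau\ge0.11$, so by Corollary \ref{access}(1) there are $O(n)$ rounds. After the first round $|\tau|\le1/\im b$. Hence $|\tau|,|\omega|,|m_0|\le2^{O(n)}$ throughout.

The map $\sL^{m_0}$ acts on $(y,z)$ by the $m_0$-th power of
$\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$,
which we compute by repeated squaring. Since $x=2\cos(\pi/\omega)$ and $|\omega|\asymp|m_0|$, all powers with exponent at most $|m_0|$ in absolute value have entries $O(|m_0|)$. So the triples are obtained by $O(n^2)$ additions and multiplications of numbers of size $2^{O(n)}$. Each operation loses $O(n)$ digits. The derivatives are computed alongside by the product rule, and $O(n^3)$ working digits suffice for them as well.

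Finally, an absolute accuracy of $2^{-O(n)}$ is enough for all decisions and outputs. Indeed, in step (1) the quantities $|x-2|$ and $|\im(1/\omega)|$ are at least $2^{-O(n)}$, and so are the derivatives used at the exits.
\end{proof}

\subsection{The algorithm.}\label{algorithm}

The estimator needs to be told that its input lies in $\M$. We ensure this by moving only within disks which it has already certified.

Let $\mu_*$ be the point to be tested and $r=2^{-n}$. Take $J$ and $\Omega_0$ from Corollary \ref{access}, for a region containing the unit neighborhood of the window. Let $\Omega_1\Subset\M$ be a finite union of dyadic disks containing a neighborhood of $\Omega_0$. Fix $j_0$ so that $2^{j_0}$ exceeds the distance from any point of the window to any point of the curves of Corollary \ref{access}. Let $\eps$ be a small power of $2$, and put
$$V=\bigcup_{j=-j_0}^{n}\big\{\mu\in\eps2^{-j}\Z[i]:\ |\mu-\mu_*|\le4\cdot2^{-j}\big\}.$$
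This set has $O(n)$ points and lies in a fixed bounded region. Every point $\mu$ with $|\mu-\mu_*|\le2^{j_0}$ is within $\eps\max\{r,|\mu-\mu_*|\}$ of $V$.

\medskip\noindent
Accept all points of $V\cap\Omega_1$.\\
{\bf while} some accepted point $\mu$ has not been processed {\bf do}
\begin{itemize}
\item[(1)] compute $e(\mu)$;
\item[(2)] if $e(\mu)\ge\eps r$, accept all points of $V\cap U_{e(\mu)}(\mu)$.
\end{itemize}
{\bf end while}

\medskip
By induction, every accepted point lies in $\M$ and has $d(\mu)\ge\eps r$. So the estimator applies, it is called $O(n)$ times, and the total time is polynomial.

\begin{Prop}\label{complete}
If $\eps$ is small enough and $\dist(\mu_*,\overline\M)\le r$, then some accepted point lies within $3r$ of $\mu_*$.
\end{Prop}

\begin{proof}
Take $\mu_1\in\overline\M$ with $|\mu_1-\mu_*|\le r$, and the curve joining it to $\Omega_0$. For small $\eps$, the point of $V$ nearest to the end of the curve lies in $\Omega_1$, so it is accepted. If the end is within $r$ of $\mu_1$, we are done.

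Otherwise keep only the part of the curve after its last point at distance $r$ from $\mu_1$. On this part
$$\max\{r,|\mu-\mu_*|\}\le2|\mu-\mu_1|\le2J\,d(\mu).$$
So the point $\tilde\mu\in V$ nearest to $\mu$ satisfies $|\tilde\mu-\mu|\le2J\eps\,d(\mu)$. For small $\eps$, if $\tilde\mu$ is accepted, then
$$e(\tilde\mu)\ge c\,d(\mu)/2\ge\eps r,$$
and $U_{e(\tilde\mu)}(\tilde\mu)$ contains the points of $V$ attached to all points of the curve within $\eps d(\mu)$ of $\mu$. Moving back along the curve, we see that all the points $\tilde\mu$ are accepted. The last one is within $2r+2\eps r\le3r$ of $\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMaskit}]
For $\overline\M$, answer $1$ exactly when some accepted point is within $3r$ of $\mu_*$. The answer is $1$ if $\dist(\mu_*,\overline\M)\le r$, and it is $0$ if this distance exceeds $3r$.

For $\partial\M$, answer $1$ exactly when some accepted point $\mu$ within $3r$ of $\mu_*$ has $e(\mu)\le2r$. If $d(\mu_*)\le r$, Proposition \ref{complete} gives an accepted point within $3r$. It has $d(\mu)\le4r$, so the answer is $1$. Conversely, if the answer is $1$, then $d(\mu_*)\le3r+2r/c$. The remark after Definition \ref{picture} completes the proof.
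\end{proof}

\section{Bers slices.}

In this section we prove Theorem \ref{ThBers}. The traces of the monodromy of (\ref{lame}) along three fixed loops, taken with suitable signs, form an entire map $f:\C\to X$ with $f\circ\beta=P(a,\cdot)$. The cluster set of $\beta$ at $\xi\in\hat\R$ is connected and lies in the discrete set $f^{-1}(P(a,\xi))$. So $\beta$ extends continuously to $\Hb$.

\begin{Lm}\label{BersAdm}
For large $n$, the point $a-n$ and the maps $\sL^n\circ f$ and $b\mapsto\beta(b+n)$ form an admissible family.
\end{Lm}

\begin{proof}
Only the inequality for $H$ needs proof. Let $x(\mu)$ be the first coordinate of $f$. The function $x-2$ has an isolated zero at $\beta(\infty)$, so $|x'|\ge|x-2|$ near that point.

Let $\xi\in[n,n+1]$ and $v=f'(\beta(\xi))$. As $n\to\infty$, the point $\beta(\xi)$ tends to $\beta(\infty)$, and $P(a-n,\xi-n)$ approaches $K^+$. So Lemma \ref{long} applies. It gives $|\lambda\,dx(v)|\ge cn$, while $dy(v)$ stays bounded. Hence $|dy_n(v)|\ge|\lambda\,dx(v)|/2>0$. Since $|\lambda|\to\infty$, the vector $\sL^n_*v$ is nonzero and its direction approaches that of $\partial_y$. The choice of $\kappa$ gives the claim.
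\end{proof}

Thus $\beta$ satisfies (\ref{J}) along one boundary arc $(n,n+1)$. To pass to the whole circle we use a theorem of Miyachi \cite{Miy}: for each $g\in PSL_2(\Z)$, the map $\beta\circ g\circ\beta^{-1}$ extends to a quasiconformal homeomorphism $\psi_g$ of $\C$.

By Koebe's theorem, the validity of (\ref{J}) for all $(\xi,t)$ near a point $(\xi_0,0)$ is equivalent to the following statement: for each $M\ge2$ and all $(\xi,t)$ near $(\xi_0,0)$,
$$\diam\beta(\Delta(\xi,Mt))\le C_M\diam\beta(U_{t/2}(\xi+it)).$$
In this form the condition survives a real M\"obius change of variable. It also survives composition with $\psi_g^{\pm1}$, since these maps are quasisymmetric. Every point of $\hat\R$ is sent into $(n,n+1)$ by some $g$, and $\beta=\psi_g^{-1}\circ\beta\circ g$. By compactness, (\ref{J}) holds for both $\beta$ and $\beta\circ\sS$, for all $\xi\in[-1,1]$ and all small $t$. Applying the proof of Corollary \ref{access} to these two maps gives both of its statements for $\mathcal B_a$.

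The values $f(\mu)$ are computable to $s$ digits in time polynomial in $s$. The Taylor coefficients of $\wp$ are obtained from the oracle for $a$ by the usual $q$-series. The solutions of (\ref{lame}) are continued along fixed polygonal paths, using $O(s)$ Taylor terms at each vertex. A difference quotient gives $f'(\mu)$.

The proof of Proposition \ref{estimator} now applies with the initial pairs $\{a\}\times\Hb$. They form a compact subset of $\E$, and $a$ is at distance at least $1$ from $\Z$, as that proof requires. The algorithm of Subsection \ref{algorithm} is unchanged. This proves Theorem \ref{ThBers}.

\section{Limit sets.}

We return to the Maskit family. Let $\Lambda_\mu$ be the limit set of $G_\mu$, and let $d_H$ be the Hausdorff distance on the sphere. Matrices carry the operator norm. We will show that a picture of $\Lambda_\mu$ determines exponentially many digits of $\mu$. The reason is that the group elements which detect these digits have only polynomially large matrices.

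Take the generators
$$A_0=\begin{pmatrix}1&-2\\0&1\end{pmatrix},\qquad B_0=-i\begin{pmatrix}\mu&1\\1&0\end{pmatrix}.$$
The traces of $A_0,B_0,A_0B_0$ are $T_\infty,T_0,T_1$. The moves $\sL$ and $\sR$ are realized by $(A,B)\mapsto(A,BA)$ and $(A,B)\mapsto(AB,B)$. Both preserve the commutator $ABA^{-1}B^{-1}$ itself, not only its conjugacy class.

Fix an irrational $\xi\in(0,1)$ and $k\ge1$, and put $\mu=\Phi(\xi)$ and $L=n_0+\cdots+n_{k-1}$. Let $(A_j,B_j)$, $0\le j\le L$, be the pairs of words produced by the $L$ moves which make up $g_k$.

\begin{Lm}\label{norms}
At the parameter $\mu$, all the matrices $A_j,B_j$ have norm at most $CL^6$.
\end{Lm}

\begin{proof}
In a short step the traces are bounded. In a long step $|\ell|\asymp1/n_j$ by Theorem \ref{pivot}, so by (\ref{fan}) they are $O(n_j)$. Thus all traces are $O(L)$.

Conjugate the group by a bounded matrix so that the commutator becomes
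$K=-\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$.
Write $c_g$ for the lower left entry of $g$. For each pair, $\tr KB=\tr B$ and $\tr A^{-1}K=\tr A$. These identities give $c_B=-\tr B$ and $c_A=\tr A$. By Shimizu's lemma these entries have modulus at least $1/2$.

For any two matrices, $gg'(\infty)-g(\infty)=-c_{g'}/(c_gc_{gg'})$. So the points $A_j(\infty),B_j(\infty)$ move by $O(L)$ at each move, and they are $O(L^2)$. The upper left entry of each matrix $g$ is $c_g\,g(\infty)=O(L^3)$. The trace then shows that the lower right entry is $O(L^3)$, and the determinant shows that the remaining entry is $O(L^6)$.
\end{proof}

\begin{Lm}\label{rigid}
There are $\delta_1,C>0$ such that for $\mu'\in\Phi([0,1])$ and $u\in SL_2(\C)$ with $\|u-I\|\le\delta_1$,
$$\|u-I\|\le C\,d_H(\Lambda_{\mu'},u\Lambda_{\mu'}).$$
\end{Lm}

\begin{proof}
Let $\Omega^1$ be the lower half-plane, $\Omega^2=B_0\Omega^1=\{\im\zeta>\im\mu'\}$ and $\Omega^3=B_0^{-1}\Omega^1$. These are round disks which avoid $\Lambda_{\mu'}$ and have their boundaries in it. The only M\"obius vector fields tangent to $\partial\Omega^1$ and $\partial\Omega^2$ are the real constants. Since $\Omega^3$ is bounded, only the zero field is tangent to all three circles.

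So, uniformly in $\mu'$, there is $i$ for which the spherical distance between the centers of $\Omega^i$ and $u\Omega^i$, plus the difference of their radii, is at least $c\|u-I\|$. Some boundary point of the smaller of these two disks lies at exactly that depth inside the larger one. This point belongs to one of the sets $\Lambda_{\mu'},u\Lambda_{\mu'}$, and the larger disk avoids the other.
\end{proof}

\begin{Prop}\label{digits}
There are $C_0,\delta_2>0$ and $\theta<1$, independent of $\xi$ and $k$, such that for $\mu'\in\Phi([0,1])$ with $|\mu'-\mu|\le\delta_2$,
$$d_H(\Lambda_\mu,\Lambda_{\mu'})\le(C_0L)^{-C_0}\quad\Longrightarrow\quad|\mu'-\mu|\le C_0\theta^k .$$
\end{Prop}

\begin{proof}
Let $\eps=d_H(\Lambda_\mu,\Lambda_{\mu'})$, and let $M=CL^6$ be the bound of Lemma \ref{norms}. For a word $g$ among the $A_j,B_j$ put $u_g=g(\mu)^{-1}g(\mu')$. The map $g(\mu)^{-1}$ is $M^2$-Lipschitz on the sphere. It preserves $\Lambda_\mu$ and takes $\Lambda_{\mu'}$ to $u_g\Lambda_{\mu'}$. Hence $d_H(\Lambda_{\mu'},u_g\Lambda_{\mu'})\le2M^2\eps$, and by Lemma \ref{rigid}
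\begin{equation}\label{gap}
\|u_g-I\|\le\delta_1\quad\Longrightarrow\quad\|u_g-I\|\le CM^2\eps .
\end{equation}

The hypothesis of (\ref{gap}) holds for $A_0$ and $B_0$ if $\delta_2$ is small. Suppose that it holds for $g$ and $g'$. Then
$$u_{gg'}=g'(\mu)^{-1}u_g\,g'(\mu)\,u_{g'}$$
is within $CM^4\eps$ of $I$, which is less than $\delta_1$ when $C_0$ is large. By induction, the conclusion of (\ref{gap}) holds for all our words. Taking traces, we obtain
\begin{equation}\label{close}
\|f_j(\mu')-f_j(\mu)\|\le CM^3\eps,\qquad0\le j\le k .
\end{equation}

Let $D_j$ be the disks of Lemma \ref{pullback}, taken with the parameter $1/2$. We have $\mu'\in D_0$ if $\delta_2$ is small. If $j<k$ and $\mu'\in D_j$, then (\ref{close}) gives $|\mu'-\mu|\le CM^3\eps\,r_j$. Also $r_j\le Cn_j^3\,r_{j+1}$. For short steps this is clear. For long steps it follows from Lemma \ref{long}, since $|x-2|\asymp n_j^{-2}$ by Theorem \ref{pivot}. As $n_j\le L$, we conclude that $\mu'\in D_{j+1}$ when $C_0$ is large. Hence $\mu'\in D_k$.

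Finally, Proposition \ref{expansion} gives $\|v_m\|^2\ge c\sum_{j\le m}\|v_j\|^2$ for every $m$. So these sums grow geometrically, and $r_k\le C\theta^k$ for some $\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLimit}]
Since $G_{\mu+2}=G_\mu$, we may assume $\xi\in(0,1)$. Put $k=\lceil2^{\gamma n}\rceil$, where $\gamma>0$ is so small that $(C_0k^4)^{-C_0}\ge2^{-n}$ for large $n$. Fix a universal machine. Let $E_n$ be the set of irrational $\xi$ such that $n_0+\cdots+n_{k-1}\le k^4$ and some picture of $\Lambda_{\Phi(\xi)}$ of level $n$ is printed by a program of length at most $\sqrt k$.

There are fewer than $2^{\sqrt k+1}$ such programs, and two sets with a common picture of level $n$ are within Hausdorff distance $2^{-n}$. Cover $\Phi([0,1])$ by finitely many sets of diameter at most $\delta_2$. By Proposition \ref{digits}, $\Phi(E_n)$ is covered by $C2^{\sqrt k}$ disks of radius $C_0\theta^k$.

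By Beurling's estimate (see \cite{GM}), a disk of radius $\rho$ has harmonic measure $O(\rho^{1/2})$ in $\M$, as seen from $\Phi(i)$. So $E_n$ has outer measure at most $C2^{\sqrt k}\theta^{k/2}$, which is summable in $n$. Hence almost every $\xi$ belongs to only finitely many $E_n$.

For almost every $\xi$ we also have $n_j\le j^2$ for all large $j$, so the first condition in the definition of $E_n$ holds for large $n$. Therefore, for almost every $\xi$ and all large $n$, no picture of level $n$ is printed by a program of length at most $2^{\gamma n/2}$.

Now let a machine compute the limit set in time $t(n)$, and give it the oracle which truncates the binary expansion of $\mu$. Its picture of level $n$ is determined by the machine, the number $n$, and $O(t(n))$ digits of $\mu$. Similarly, the picture given by a circuit of size $s\ge n$ has a description of length $O(s\log s)$. Both statements follow with $c=\gamma/3$.
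\end{proof}

\end{document}
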